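# The optimal Hölder exponent and the critical regime in reactive gambling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(x,p)$ be the survival probability of a gambler who doubles the bet after a win and halves it after a loss. We prove that for $p\le 0.46$ the optimal Hölder exponent of $f(\cdot,p)$ is $-\log_2(1-p)$, and that it is attained with constant one. For $0.46<p<1/2$ we obtain the exponent $0.8889$, also with constant one. We show that the singular measure $df(\cdot,p)$ has dimension defect of exact order $(1-2p)^2$. We also show that $f(x,p)/(1-2p)$ converges as $p\uparrow1/2$ to an absolutely continuous function.

## 1. Introduction

A gambler starts with fortune $x$ and target bet $1$. Rounds are won independently with probability $p$. The target bet doubles after a win and halves after a loss, and the actual bet is capped by the current fortune. Let $f(x,p)$ be the probability of never being ruined. Put
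$$q=1-p,\qquad \gamma(p)=-\log_2 q,$$
and let $\beta^*(p)$ be the supremum of the Hölder exponents of $f(\cdot,p)$ on $[2,\infty)$.

### Previous results

The strongest results I know are those of Guha Roy, Peres, Qin and Zuo [1]. For $0<p<1$ they show that $f(x,p)>0$ exactly when $x>2$ and $p<1/2$. For $p<1/2$ they prove the following.

- The function $f(\cdot,p)$ is singular continuous [1, Theorem 1.5].
- One has $f(x+r,p)-f(x,p)\le r^{\alpha_2(p)}$ for an explicit exponent $\alpha_2(p)$. The pointwise exponent at $x=2$ is $\gamma(p)$, so $\beta^*(p)\le\gamma(p)$ [1, Theorem 1.4].
- With larger constants, there is a hierarchy of valid exponents $\alpha_m(p)$ [1, Lemma 5.1]. Each of these is strictly smaller than $\gamma(p)$.
- By a computer calculation, $\beta^*(p)<\gamma(p)$ for $p\ge0.49998$ [1, Proposition 5.5].

These results do not determine $\beta^*(p)$ for any $p$. Section 5 of [1] ends by asking for which $p$ a weighted binary partition function $N(z)$, recalled below, satisfies $N\le1$. This is equivalent to $\beta^*(p)=\gamma(p)$.

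### New results

**Theorem 1.** For all $0<p<1/2$, $x\ge2$ and $r>0$,
$$f(x+r,p)-f(x,p)\le r^{\gamma(\min\{p,\,0.46\})}.$$
More precisely, there is a threshold $p_c\in[0.46,\,0.49998)$ with the following properties.

1. If $p\le p_c$, then $N(z)\le1$ for all $z$, and $\beta^*(p)=-\log_2(1-p)$.
2. If $p>p_c$, then $0.8889<\gamma(p_c)\le\beta^*(p)<\gamma(p)$.
3. The displayed bound holds with $p_c$ in place of $0.46$.

Moreover, $\beta^*$ and $\gamma-\beta^*$ are continuous and nondecreasing on $(0,1/2)$.

The exponents compare as follows.

| | $\alpha_2$ from [1] | $\alpha_{16}$ from [1] | Theorem 1 |
|---|---|---|---|
| $p=0.4$ | 0.5264 | 0.6829 | 0.7370 (optimal) |
| $p\uparrow1/2$ | 0.6354 | 0.8439 | 0.8889 |

The next two theorems sharpen the singularity theorem and the phase diagram. Let $\nu_p$ be the probability measure with distribution function $y\mapsto f(2+y,p)$, $y\ge0$. Put $\dim\nu_p=\inf\{\dim_H B:\nu_p(B)=1\}$.

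**Theorem 2.** There are absolute constants $c,C>0$ such that, for all $0<p<1/2$,
$$c(1-2p)^2\le 1-\dim\nu_p\le C(1-2p)^2 .$$

**Theorem 3.** The limit
$$h(x)=\lim_{p\uparrow1/2}\frac{f(x,p)}{1-2p}$$
exists locally uniformly on $[2,\infty)$, and $0<h(x)<\infty$ for $x>2$. Although every $f(\cdot,p)$ is singular, $h$ is absolutely continuous, with $h'\in L^2_{\rm loc}[2,\infty)$.

Finally, suppose the target bet is multiplied by $a>1$ after a win and divided by $b>1$ after a loss. The phase diagram of the resulting survival probability $f_{a,b}$ is given in [1, Theorem 6.1], but its regularity is not studied there.

**Theorem 4.** If $a>2-1/b$ and $0<p\le\frac{b-1}{b(a+1)}$, then $f_{a,b}(\cdot,p)$ is Hölder continuous with exponent $-\log_b(1-p)$, and with no larger exponent.

I do not determine the exact value of $p_c$, nor the value of $\beta^*(p)$ above it. Only the upper bound on $p_c$ uses the computer calculation of [1]. The bound $p_c\ge0.46$ needs eleven evaluations of a power function, all displayed in the proof of Lemma 6.

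## 2. Facts quoted from [1]

For $0<p\le1/2$ there is a nonnegative integer random variable $A$ whose generating function $\phi=\phi_p$ satisfies
$$\phi(w)=\frac{q}{1-pw\phi(w^2)},\qquad |w|\le1. \tag{1}$$
See [1, Lemma 3.2], and [1, Section 5] for $p=1/2$. Let $A_0,A_1,\dots$ be independent copies of $A$. For $p<1/2$, the sum $S=\sum_{j\ge0}2^{-j}A_j$ lies in $(0,\infty)$ almost surely, and
$$f(x,p)=\mathbb P(S\le x-2)$$
by [1, Section 2 and Lemma 3.1]. Thus $S$ has law $\nu_p$. Put
$$Z_n=\sum_{j<n}2^{n-1-j}A_j,\qquad M_n(p)=\max_z\mathbb P(Z_n=z).$$
Then
$$2^{n-1}S=Z_n+S'/2, \tag{2}$$
where $S'$ is a copy of $S$ independent of $Z_n$.

As in [1], put $t=pq$ and $V=\phi/q$, so that
$$V(w)=\frac1{1-twV(w^2)}=1+twV(w)V(w^2). \tag{3}$$
Define
$$P_n(w)=\prod_{j<n}V(w^{2^j})=\sum_zN_n(z)w^z,$$
with $N_n(z)=0$ for $z<0$. Then $\mathbb P(Z_n=z)=q^nN_n(z)$ and $N_n(0)=1$. For each $z$, the sequence $N_n(z)$ is nondecreasing in $n$ and is constant once $2^n>z$. Its final value is $N(z)$.

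We use three more facts.

- **(F1)** If $p<1/2$ and $N(z)>1$ for some $z$, then $\beta^*(p)<\gamma(p)$ [1, Corollary 5.4].
- **(F2)** $N(2^{1300})>1$ at $p=0.49998$ [1, Proposition 5.5].
- **(F3)** For $p<1/2$, the law of the fractional part of $S$ is invariant and ergodic under $T(y)=2y\bmod1$ [1, proof of Theorem 1.5].

## 3. The optimal exponent

The upper bounds on $M_n$ in [1] come from reducing $Z_n$ modulo $2^m$, which discards its size. We instead bound $N_n(z)$ by a function of the real number $z/2^{n-1}$.

**Lemma 5.** Let $\Theta:\mathbb R\to[0,1]$ vanish on $(-\infty,0)$, and suppose that $\Theta(0)=1$ and
$$\Theta(x)\ge\Theta(2x)+t\,\Theta\Big(\frac{x-1}2\Big)\qquad\text{for all }x\ge0. \tag{4}$$
Then $N_n(z)\le\Theta(2^{1-n}z)$ for all $n\ge0$ and $z\in\mathbb Z$. In particular, $N\le1$.

*Proof.* Substitute $w^{2^n}$ for $w$ in (3) and multiply by $P_n(w)$. This gives $P_{n+1}=P_n+tw^{2^n}P_{n+2}$, that is,
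$$N_{n+1}(z)=N_n(z)+tN_{n+2}(z-2^n). \tag{5}$$

We use induction on $z$ and, for fixed $z$, induction on $n$. The claim is trivial for $z<0$. It holds for $n=0$ because $N_0(z)=\mathbf 1_{\{z=0\}}$. For the inductive step put $x=2^{-n}z$. The induction hypotheses apply to both terms on the right of (5), so
$$N_{n+1}(z)\le\Theta(2x)+t\,\Theta\Big(\frac{x-1}2\Big)\le\Theta(x).\qquad\blacksquare$$

**Lemma 6.** Such a function $\Theta$ exists for every $t\le0.2484=0.46\cdot0.54$.

*Proof.* It suffices to treat $t=0.2484$. Put $s=1.12$. For $x\ge3$ define
$$\theta(x)=\Phi(x)^{-s},\qquad 
\Phi(x)=\begin{cases}0.303x+0.635,&3\le x\le7,\\ 0.308x+0.6,&x\ge7.\end{cases}$$
The function $\theta$ is continuous and decreasing. Its values below are rounded to five decimals.

| $x$ | $\Phi(x)$ | $\theta(x)$ | $x$ | $\Phi(x)$ | $\theta(x)$ |
|---|---|---|---|---|---|
| 3 | 1.544 | 0.61477 | 7 | 2.756 | 0.32128 |
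| 3.5 | 1.6955 | 0.55359 | 8 | 3.064 | 0.28534 |
| 4 | 1.847 | 0.50299 | 14 | 4.912 | 0.16819 |
| 5 | 2.150 | 0.42430 | 15 | 5.220 | 0.15711 |
| 6 | 2.453 | 0.36605 | 30 | 9.840 | 0.07724 |

They give six inequalities. In each case the margin exceeds the rounding error.

| | Inequality | Left side | Right side |
|---|---|---|---|
| (a) | $2t+\theta(4)<1$ | 0.99979 | 1 |
| (b) | $t+\theta(6)<\theta(3)$ | 0.61445 | 0.61477 |
| (c) | $\theta(7)+2t^2+t\theta(5)<\theta(3.5)$ | 0.55008 | 0.55359 |
| (d) | $\theta(8)+t^2+t\theta(3)<\theta(4)$ | 0.49975 | 0.50299 |
| (e) | $\theta(14)+t\theta(3)<\theta(7)$ | 0.32090 | 0.32128 |
| (f) | $\theta(30)+t\theta(7)<\theta(15)$ | 0.15705 | 0.15711 |

In addition, $2^{-s}=0.46009\ldots$ lies between the roots $0.46$ and $0.54$ of $u^2-u+t$. Hence
$$2^{-s}+t2^s<1. \tag{g}$$

Set $\Theta=0$ on $(-\infty,0)$, and
$$\Theta(x)=\begin{cases}1,&0\le x<1,\\ 2t+\theta(4x),&1\le x<3/2,\\ t+\theta(2x),&3/2\le x<3,\\ \theta(x),&x\ge3.\end{cases}$$
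By (a) and $t+\theta(3)<1$, we have $0\le\Theta\le1$. This proves (4) on $[0,1)$. On $[1,3)$, (4) holds with equality by construction.

For $x\ge3$, the right side of (4) is
$$G(x)=\begin{cases}\theta(2x)+2t^2+t\theta(2x-2),&3\le x<4,\\ \theta(2x)+t^2+t\theta(x-1),&4\le x<7,\\ \theta(2x)+t\theta((x-1)/2),&x\ge7.\end{cases}$$
Consider the five intervals
$$[3,3.5],\quad[3.5,4),\quad[4,7),\quad[7,15],\quad[15,\infty).$$
On each of them $\Phi$ is affine, and $G$ is a positive linear combination of functions $\ell^{-s}$ with $\ell$ positive and affine, possibly constant.

For such an $\ell$, the ratio $\ell(x)/\Phi(x)$ is a positive affine function of $u=1/\Phi(x)$. Therefore $(\ell/\Phi)^{-s}$ is convex in $u$, and so is $G/\theta$. It is thus enough to check $G/\theta\le1$ at the ends of the five intervals, taking one-sided limits where needed.

- At $3$, we have $G(3)=\theta(6)+t(2t+\theta(4))<\theta(3)$ by (a) and (b).
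- At $3.5$, $4$, $7$ and $15$, the required inequalities are (c), (d), (e) and (f).
- For $x=4$ and $x=7$, we have $G(x)-G(x-)=t\,(\theta(3)-t-\theta(6))>0$ by (b). So the left limits also satisfy the bound.
- At infinity, $G/\theta\to2^{-s}+t2^s<1$ by (g). $\blacksquare$

To treat larger $p$, we show that increasing $p$ amounts to a convolution.

**Lemma 7.** Each $N_n(z)$ is a polynomial in $t$ with nonnegative coefficients. If $0<p<p'\le1/2$ and $q'=1-p'$, then
$$(q'/q)^nM_n(p)\le M_n(p')\le M_n(p).$$

*Proof.* By (3) and induction, every coefficient of $V=V_t$ is a polynomial in $t$ with nonnegative coefficients. The same then holds for $P_n$. Since $t'=p'q'>t$, this gives the first inequality.

The same property holds for the formal power series
$$\log V_t(w)=\sum_{k\ge1}\frac{(twV_t(w^2))^k}{k}.$$
Hence $\log V_{t'}-\log V_t$ has nonnegative coefficients, and so does
$$R=(q'/q)\exp(\log V_{t'}-\log V_t).$$
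Since $\phi_{p'}=\phi_pR$, the coefficients of $R$ sum to $1$. Thus the law of $A$ at $p'$ is its law at $p$ convolved with a probability measure. The same follows for $Z_n$. Such a convolution cannot increase the largest atom. $\blacksquare$

*Proof of Theorem 1.* We first recall the link between $M_n$ and the modulus of continuity, which is due to [1]. Let $\omega(r)=\sup_y\mathbb P(y<S\le y+r)$. For $n\ge1$,
$$f(4,p)\,M_n(p)\le\omega(2^{1-n})\le M_n(p). \tag{6}$$
For the upper bound, condition on $S'$ in (2) and note that a half-open interval of length $1$ contains exactly one integer. For the lower bound, use the event $\{Z_n=z,\ 0<S'\le2\}$. Since $f(4,p)>0$, it follows that
$$\beta^*(p)=\liminf_{n\to\infty}\Big(-\frac1n\log_2M_n(p)\Big). \tag{7}$$

By Lemma 7, each $N(z)$ is continuous and nondecreasing in $p\in(0,1/2)$. So the set of $p$ for which $N\le1$ is a relatively closed initial interval. It contains $0.46$ by Lemmas 5 and 6, and it omits $0.49998$ by (F2). Hence it equals $(0,p_c]$ for some $p_c\in[0.46,0.49998)$.

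For $p\le p_c$ we have $M_n(p)=q^n$, so $\beta^*(p)=\gamma(p)$ by (7).

For general $p$, put $\beta=\gamma(\min\{p,p_c\})$. Lemma 7 gives $M_n(p)\le2^{-n\beta}$. If $2^{-n}<r\le2^{1-n}$ with $n\ge1$, then (6) gives
$$\omega(r)\le2^{-n\beta}\le r^\beta\le r^{\gamma(\min\{p,0.46\})}.$$
For $r>1$ both claimed bounds are trivial. For $p>p_c$, the inequality $\beta^*(p)<\gamma(p)$ is (F1). Also $\gamma(p_c)\ge\gamma(0.46)=0.88896\ldots$.

Finally, (7) and Lemma 7 give
$$0\le\beta^*(p')-\beta^*(p)\le\gamma(p')-\gamma(p)\qquad(p<p'),$$
which proves the last assertion. $\blacksquare$

## 4. Two estimates valid up to $p=1/2$

Put $\delta=1-2p$ and $S_n=2^{1-n}Z_n=\sum_{j<n}2^{-j}A_j$.

**Lemma 8.** There is a function $\Delta(\zeta,p)$, defined for $\operatorname{Re}\zeta\ge0$ and $0<p\le1/2$, such that $|\Delta(\zeta,p)|\le e^{3|\zeta|}$ and the following hold.

1. If $p<1/2$, then $\Delta(\zeta,p)\,\mathbb Ee^{-\zeta S}=\delta$.
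2. For real $\zeta>0$, the function $\Delta(\zeta,\cdot)$ is positive and continuous on $(0,1/2]$.
3. If $p=1/2$ and $\zeta>0$, then $2n\,\mathbb Ee^{-\zeta S_n}\to1/\Delta(\zeta,1/2)$.

*Proof.* Put $x_j=e^{-\zeta/2^j}$. By (1), $\phi$ has no zeros in the closed unit disc. Define
$$D_{-1}=\phi(e^{-2\zeta}),\qquad D_n=\prod_{j=0}^{n-1}\phi(x_j)^{-1}=\frac1{\mathbb Ee^{-\zeta S_n}}\quad(n\ge0).$$
Since $\phi(x_j^2)=D_{j-1}/D_j$, equation (1) becomes
$$qD_{j+1}=D_j-px_jD_{j-1}\qquad(j\ge0).$$
Thus $\Delta_j=qD_j-pD_{j-1}$ satisfies
$$\Delta_0=q-p\phi(e^{-2\zeta}),\qquad \Delta_{j+1}-\Delta_j=p(1-x_j)D_{j-1}. \tag{8}$$

Let $m_j=\max\{1,|\Delta_0|,\dots,|\Delta_j|\}$, so that $m_0=1$. From $|D_j|\le|D_{j-1}|+2|\Delta_j|$ we get $|D_{j-1}|\le(2j+1)m_j$. Also $|1-x_j|\le2^{-j}|\zeta|$. Hence
$$|\Delta_{j+1}-\Delta_j|\le|\zeta|(2j+1)2^{-j-1}m_j.$$
Since $\sum_{j\ge0}(2j+1)2^{-j-1}=3$, we obtain $m_j\le e^{3|\zeta|}$. It follows that $\Delta_j$ converges, uniformly in $p\in(0,1/2]$. Call the limit $\Delta(\zeta,p)$.

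For (1), let $n\to\infty$ in the identity $\Delta_n\,\mathbb Ee^{-\zeta S_n}=q-p\phi(x_{n-1})$.

For (2), the coefficients of $\phi_p$ are polynomials in $p$ with values in $[0,1]$. So each $\Delta_j$ is continuous in $p$ when $\zeta>0$, and so is the uniform limit. By (8), $\Delta\ge\Delta_0>0$.

For (3), at $p=1/2$ we have $D_j-D_{j-1}=2\Delta_j\to2\Delta$, and therefore $D_n/(2n)\to\Delta$. $\blacksquare$

**Lemma 9.** If $p<1/2$ and $\lambda=1+120\delta^2$, then
$$\sum_z\mathbb P(Z_n=z)^2\le(n+1)(\lambda/2)^n. \tag{9}$$
If $p=1/2$, then
$$\sum_z\mathbb P(Z_n=z)^2e^{-4z/2^n}=O(2^{-n}n^{-2}). \tag{10}$$

*Proof.* **Step 1: a real majorant.** For $\sigma\in[-1,1]$ put $\psi(\sigma)=q/(1-p\sigma)\in(0,1]$. Define $k_0=1$ and
$$k_{n+1}(\sigma)=\psi(\sigma)^2k_n(\psi(\sigma))+\psi(-\sigma)^2k_n(\psi(-\sigma)).$$
Each $k_n$ is a power series with nonnegative summable coefficients. Indeed, if $k_n$ has this property, then so does $\psi^2\cdot(k_n\circ\psi)$, and $k_{n+1}$ is twice its even part. In particular, $k_n$ is nondecreasing on $[0,1]$.

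We claim that for $0<|y|\le1$,
$$\Sigma_n(y):=\sum_{w^{2^n}=y}|\mathbb Ew^{Z_n}|^2\le k_n(|\phi(y)|). \tag{11}$$

We need an elementary inequality. For $m>0$ write $(1-\xi)^{-m/2}=\sum_ie_i\xi^i$, where $e_i\ge0$. If $|\xi|\le r<1$, then
$$|1-\xi|^{-m}+|1+\xi|^{-m}=2\sum_{i+j\text{ even}}e_ie_j\xi^i\bar\xi^{\,j}\le(1-r)^{-m}+(1+r)^{-m}.$$
Let $v^2=y$ and $\sigma=|\phi(y)|$. Taking $\xi=pv\phi(y)$ and $r=p\sigma$, and using (1), we get
$$|\phi(v)|^m+|\phi(-v)|^m\le\psi(\sigma)^m+\psi(-\sigma)^m. \tag{12}$$

Now (11) is trivial for $n=0$. Suppose it holds for $n$. Since $\mathbb Ew^{Z_{n+1}}=\phi(w^{2^n})\,\mathbb Ew^{Z_n}$,
$$\Sigma_{n+1}(y)=\sum_{v^2=y}|\phi(v)|^2\Sigma_n(v)\le\sum_{v^2=y}|\phi(v)|^2k_n(|\phi(v)|)\le k_{n+1}(\sigma).$$
The last step applies (12) to each term of the power series. This proves (11).

For $0<R\le1$, Parseval's identity on the circle of radius $R^{1/2^n}$ now gives
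$$\sum_z\mathbb P(Z_n=z)^2R^{2z/2^n}=2^{-n}\int_0^1\Sigma_n(Re^{2\pi iu})\,du\le2^{-n}k_n(\phi(R)). \tag{13}$$

**Step 2: a renewal inequality.** Let $\rho=p/q$, and let $\psi^{\circ j}$ denote the $j$th iterate of $\psi$. For $\sigma\in[0,1]$ and $i\ge0$,
$$b_i(\sigma):=\prod_{j=1}^i\psi^{\circ j}(\sigma)^2=\big(1+(1-\sigma)(\rho+\dots+\rho^i)\big)^{-2}.$$
To verify this, put $d_i=b_i^{-1/2}$ and $d_{-1}=\sigma$. The identity $1/\psi(\sigma)=1+\rho(1-\sigma)$ gives $d_{i+1}-d_i=\rho(d_i-d_{i-1})$, and $d_0=1$.

Set $u_0=1$ and $u_{n+1}=q^2k_n(q)$. For $\sigma\in[0,1]$ we have $\psi(-\sigma)\le q$, so
$$k_{n+1}(\sigma)\le\psi(\sigma)^2k_n(\psi(\sigma))+u_{n+1}.$$
Iteration gives
$$k_n(\sigma)\le\sum_{i=0}^nb_i(\sigma)u_{n-i}. \tag{14}$$
Take $\sigma=q=\psi(0)$ and multiply by $q^2$. Since $q^2b_i(q)=b_{i+1}(0)$, we obtain
$$u_n\le\sum_{i=1}^nc_iu_{n-i}\quad(n\ge1),\qquad c_i=(1+\rho+\dots+\rho^i)^{-2}. \tag{15}$$
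Below, $\Omega=\sum_{i\ge1}(i+1)^{-2}=\pi^2/6-1<2/3$.

**Step 3: the case $p<1/2$.** We have
$$\sqrt{c_i}=1-\rho+\frac{\rho^{i+1}}{1+\dots+\rho^i}\le2\delta+\frac1{i+1},$$
and hence $c_i\le20\delta^2+\frac54(i+1)^{-2}$. Therefore
$$\sum_{i\ge1}c_i\lambda^{-i}\le\frac{20\delta^2}{\lambda-1}+\frac54\Omega<\frac16+\frac56=1.$$
Induction in (15) gives $u_n\le\lambda^n$. Then (14) gives $k_n(1)\le(n+1)\lambda^n$, and (13) with $R=1$ proves (9).

**Step 4: the case $p=1/2$.** Now $c_i=(i+1)^{-2}$. Iterating (15) bounds $u_n$ by the sum of $c_{i_1}\cdots c_{i_m}$ over all compositions $n=i_1+\dots+i_m$. In each composition some part is at least $n/m$. Thus
$$u_n\le\sum_{m\ge1}m\,(m/n)^2\,\Omega^{m-1}=O(n^{-2}).$$
For fixed $\sigma<1$ we also have $b_i(\sigma)=(1+i(1-\sigma))^{-2}=O(i^{-2})$. Splitting the sum in (14) at $n/2$ gives $k_n(\sigma)=O(n^{-2})$. Since $\phi(e^{-2})<1$, taking $R=e^{-2}$ in (13) proves (10). $\blacksquare$

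## 5. Dimension and the critical limit

*Proof of Theorem 2.* Let $\widetilde S,\widetilde Z_n$ be built from an independent copy of the sequence $(A_j)$. Condition on the two tails in (2). The event $|S-\widetilde S|<2^{-n}$ then allows at most one value of $Z_n-\widetilde Z_n$. By Cauchy–Schwarz and (9),
$$\mathbb P(|S-\widetilde S|<2^{-n})\le\sum_z\mathbb P(Z_n=z)^2\le(n+1)(\lambda/2)^n.$$
Hence $\mathbb E|S-\widetilde S|^{-\beta}<\infty$ whenever $0<\beta<1-\log_2\lambda$. A set carrying a probability measure of finite $\beta$-energy has Hausdorff dimension at least $\beta$ [4, Chapter 4]. Therefore
$$1-\dim\nu_p\le\log_2\lambda\le174\,\delta^2 .$$

For the other bound, let $X$ be the fractional part of $S$ and let $\varepsilon$ be its first binary digit. The laws of $X$ and $S$ have the same dimension, by countable stability of Hausdorff dimension. An ergodic $T$-invariant measure has dimension equal to its entropy divided by $\log2$ [3, Sections 13–14]. So (F3) gives
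$$\dim\nu_p=\frac{H(\varepsilon\mid TX)}{\log2},$$
where $H$ denotes conditional entropy.

Put $m=\mathbb E[(-1)^\varepsilon\mid TX]$. Pinsker's inequality gives
$$\log2-H(\varepsilon\mid TX)\ge\tfrac12\mathbb Em^2.$$
Since $e^{-2\pi iS}=(-1)^\varepsilon e^{-\pi iTX}$, we have $\mathbb E|m|\ge|\mathbb Ee^{-2\pi iS}|$. By Lemma 8 with $\zeta=2\pi i$, the latter is at least $e^{-6\pi}\delta$. Consequently
$$1-\dim\nu_p\ge\frac{e^{-12\pi}}{2\log2}\,\delta^2.\qquad\blacksquare$$

*Proof of Theorem 3.* We use the extended continuity theorem [5, XIII.1, Theorem 2a]. It says that if the Laplace transforms of measures on $[0,\infty)$ converge to a finite limit for all $\zeta>0$, then the limit is the Laplace transform of a measure, and the distribution functions converge at its continuity points.

By Lemma 8(1) and (2), as $p\uparrow1/2$ the measures $\nu_p/(1-2p)$ converge in this sense to a nonzero, locally finite measure $\eta$. Its Laplace transform is $1/\Delta(\zeta,1/2)$.

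We now approximate $\eta$ in a second way. Take $p=1/2$ and define
$$g_n(y)=n2^n\,\mathbb P\big(Z_n=\lfloor2^{n-1}y\rfloor\big),\qquad y\ge0.$$
This is $2n$ times the density of $S_n+2^{1-n}U$, where $U$ is independent and uniform on $[0,1]$. By Lemma 8(3), the measures $g_n(y)\,dy$ also converge to $\eta$. By (10),
$$\int_0^\infty g_n(y)^2e^{-2y}\,dy\le2n^22^n\sum_z\mathbb P(Z_n=z)^2e^{-4z/2^n}=O(1).$$
So a subsequence converges weakly in $L^2(e^{-2y}dy)$ to some $g$. Testing against compactly supported continuous functions on $[0,\infty)$ shows that $\eta=g\,dy$.

In particular $\eta$ has no atoms, so for every $x\ge2$,
$$\frac{f(x,p)}{1-2p}\longrightarrow h(x):=\int_0^{x-2}g(y)\,dy .$$
The convergence is locally uniform because the functions are monotone and the limit is continuous.

Finally, restricting to the event $A_0=0$ gives $f(2+y,p)\ge qf(2+2y,p)$. Hence $h(2+y)\ge2^{-k}h(2+2^ky)$ for all $k\ge0$. Since $\eta\ne0$, this shows that $h(2+y)>0$ for every $y>0$. $\blacksquare$

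**Remark.** The measure $\nu_p$ is stationary for the maps $y\mapsto y/2$ and $y\mapsto2y+1$, chosen with probabilities $q$ and $p$. In the limit, $\eta$ is invariant for these maps with equal probabilities. So $\eta$ is an invariant Radon measure of a critical affine recursion, of the kind studied by Babillot, Bougerol and Élie [2]. Theorem 3 shows that it is absolutely continuous, although the step distribution has only two atoms.

## 6. Unequal multipliers

*Proof of Theorem 4.* We use a supermartingale version of Lemma 5. Let $B_n$ be the target bet in round $n$, with $B_1=1$. Let $Y_n$ be the sum of the target bets over the winning rounds up to round $n$, and let $Y=\lim_nY_n$.

Put $d=b/(b-1)$ and $\kappa=(a-1)d-1>0$. The proof of [1, Theorem 6.1] shows that
$$f_{a,b}(x,p)=\mathbb P\big(Y\le(x-d)/\kappa\big).$$
So it suffices to study the distribution function of $Y$. Put $\beta=-\log_bq$. The hypothesis on $p$ says that $1/b+p(a+1)\le1$. Hence $B_n\to0$ almost surely, and
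$$\mathbb EY=\frac{p}{1-pa-q/b}<1.$$

Let $\Theta(x)$ equal $0$ for $x<0$, $1$ for $0\le x\le1$, and $1/x$ for $x>1$. Then
$$\Theta(bx)+p\,\Theta\Big(\frac{x-1}a\Big)\le\Theta(x)\qquad(x\in\mathbb R). \tag{16}$$
This is clear for $x<1$. For $x\ge1$ it follows from $\Theta((x-1)/a)\le(a+1)/x$.

Fix $y$ and put $X_n=(y-Y_n)/B_{n+1}$. A loss sends $X_n$ to $bX_n$, and a win sends it to $(X_n-1)/a$. Since $qb^\beta=1$ and $a^{-\beta}\le1$, inequality (16) shows that
$$L_n=B_{n+1}^{-\beta}\,\Theta(X_n)$$
is a nonnegative supermartingale with $L_0\le1$.

For $0<r<1$ let $\tau=\min\{n:B_{n+1}\le r\}$. Then $r/b<B_{\tau+1}\le r$. Moreover $Y=Y_\tau+B_{\tau+1}Y'$, where $Y'$ is a copy of $Y$ independent of the first $\tau$ rounds.

On the event $y-r<Y\le y$ we have $0\le X_\tau\le Y'+b$, and therefore $1\le r^\beta L_\tau(Y'+b)$. Independence and optional stopping give
$$\mathbb P(y-r<Y\le y)\le r^\beta\,\mathbb EL_\tau\,(\mathbb EY+b)\le(1+b)r^\beta .$$
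For $r\ge1$ this bound is trivial.

Conversely, $Y>0$ almost surely, and $\mathbb P(Y\le1)>0$ because $\mathbb EY<1$. Beginning with $n$ losses gives
$$\mathbb P(0<Y\le b^{-n})\ge q^n\,\mathbb P(Y\le1)=(b^{-n})^\beta\,\mathbb P(Y\le1).$$
So no exponent larger than $\beta$ is possible. $\blacksquare$
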